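\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\ri{{\rm i}}
\def\li{{\rm Li}}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\bc{\mathbb C}
\def\cv{\mathcal V}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[Asymptotic transformations of $q$-series]{Bilateral $q$-series and the exact range of McIntosh's asymptotic transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McIntosh conjectured that, for all $a>0$ and $b>1/2$, the quotient of $\sum_{n\ge0}a^nq^{bn^2+cn}/(q)_n$ by an alternating companion series is elementary up to an exponentially small relative error as $q\to1$. We prove that this is true precisely when $a$ exceeds an explicit positive threshold $a_*(b)$. Thus the conjecture fails for every $b$ when $a$ is small, and it holds for all $b$ at once if and only if $a\ge e^{-\pi}$. More generally, we find all complex values of the parameter for which Zhou's transformation of a bilateral $q$-series reduces asymptotically to its central term. The exceptions form a single ray. We also determine the optimal exponents in the error terms.
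\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
\subsection{Background}
In this paper $q=e^{-t}$ with $t>0$, and all asymptotic relations refer to $t\to0^+$. Implied constants may depend on the fixed parameters. Logarithms, powers and the dilogarithm $\li_2$ take their principal values. We write
\[
(x)_\infty:=(x;q)_\infty:=\prod_{j\ge0}(1-xq^j)\quad\text{and}\quad (x)_n:=\frac{(x)_\infty}{(xq^n)_\infty}\quad(n\in\bz).
\]
The model for the formulas studied here is the transformation of the Dedekind eta function,
\begin{equation}\label{eta}
(q)_\infty=(2\pi/t)^{1/2}e^{\frac t{24}-\frac{\pi^2}{6t}}\big(e^{-4\pi^2/t};e^{-4\pi^2/t}\big)_\infty,
\end{equation}
which shows that $(q)_\infty$ is elementary up to an exponentially small relative error. Nothing so simple is expected of a general series
\[
f_1(a,b,c;q):=\sum_{n\ge0}\frac{a^nq^{bn^2+cn}}{(q)_n}.
\]
McIntosh \cite{M1} (see also \cite[Theorem 1]{M2}) found its complete asymptotic expansion for $a>0$. We need only the first term.

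\begin{thm}\label{thmA}
Let $a,b>0$ and $c\in\br$, and let $w$ be the positive root of $aw^{2b}+w=1$. Then
\[
f_1(a,b,c;q)\sim\frac{w^c}{\sqrt{w+2b(1-w)}}\exp\left(\frac{\li_2(1-w)+b\log^2w}{t}\right).
\]
\end{thm}

McIntosh observed numerically that a formula like \eqref{eta} reappears after division by a suitable \emph{companion series}. Put
\begin{gather*}
\tilde f_1(a,b,c;q):=f_1\Big(-a^{-\frac1{2b}},\frac12-\frac1{4b},\frac12-\frac c{2b};q\Big),\\
f_2(a,b,c;q):=\sum_{n\ge0}a^nq^{bn^2+cn}(-q)_n,\qquad
\tilde f_2(a,b,c;q):=f_1\Big(a^{\frac1{1+2b}},\frac b{1+2b},\frac{c-b}{1+2b};q\Big),
\end{gather*}
and
\begin{align*}
M_1&:=\frac1{\sqrt{2b}}\exp\left(\frac{\pi^2}{6t}-\frac t{24}+\frac{(\log a-ct)^2}{4bt}\right),\\
M_2&:=\sqrt{\frac{\pi}{(1+2b)t}}\exp\left(-\frac{\pi^2}{12t}-\frac t{24}+\frac{(\log a-(c+\frac12)t)^2}{2(1+2b)t}\right).
\end{align*}
He conjectured \cite[pp.~416, 421]{M2} that, for $c\in\br$,
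\begin{align}
f_1/\tilde f_1&=M_1\big(1+O(e^{-K/t})\big)\qquad(a>0,\ b>1/2),\label{conj1}\\
f_2/\tilde f_2&=M_2\big(1+O(e^{-K/t})\big)\qquad(a>1/2,\ b>0),\label{conj2}
\end{align}
where $K>0$ depends on $a$ and $b$ only.\footnote{We quote the conjectures from \cite{Z}. The display \cite[(1.4)]{Z} carries an extra factor $a^c$. This is a misprint, as one sees by specializing \cite[Corollary 1.3]{Z}. Our negative results are unaffected by constant factors.}

Zhou \cite{Z} recently traced both conjectures to one exact identity for the bilateral series $L_\alpha(x;q,z):=\sum_{n\in\bz}z^nq^{\alpha\binom n2}/(x)_n$. For $\alpha>1$ we always write
\[
\gamma:=1-1/\alpha,\qquad\beta:=1/\gamma,\qquad\omega:=e^{2\pi\ri/\alpha}.
\]
The companion series and the normalized bilateral series are the entire functions of $x$ given by
\begin{align*}
H_\alpha(x;q)&:=\sum_{n\ge0}\frac{(-x)^nq^{\gamma n^2/2}}{(q)_n},\\
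S_\alpha(x,z;q)&:=\Big(\frac{\alpha t}{2\pi}\Big)^{1/2}e^{-\frac\alpha{2t}(\log z+\frac t2)^2}(zx)_\infty L_\alpha(zx;q,z^\alpha).
\end{align*}

\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{thmB}
For $\alpha>1$, $z>0$ and $x\in\bc$, we have
\[
S_\alpha(x,z;q)=\sum_{n\in\bz}(-1)^nH_\alpha(\omega^nx;q)\,z^{-2\pi\ri n/t}e^{-\frac{2\pi^2n^2}{\alpha t}}.
\]
\end{thm}

The question is then whether the term $n=0$ dominates. Zhou estimates the other terms by $|H_\alpha(\omega^nx;q)|\le H_\alpha(-|x|;q)$. This gives
\begin{equation}\label{zhou}
S_\alpha(x,z;q)=H_\alpha(x;q)\big(1+O(e^{-2\pi^2/(\alpha t)})\big)\qquad(x\le0),
\end{equation}
and with it \eqref{conj2}; see \cite[Corollary 1.2]{Z}. Conjecture \eqref{conj1} corresponds to $x>0$, where the terms of $H_\alpha$ cancel heavily. It is proved in \cite[Corollary 1.4]{Z} under the hypothesis $\delta_{2b}(a^{1/(2b)})>0$, for an explicit dilogarithmic function $\delta_\alpha$. This covers, for instance, $a=1$ and $b\le3$. For each fixed $a$, however, the hypothesis fails when $b$ is large, since its left-hand side tends to $-1/8$.

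\subsection{The range of McIntosh's conjecture}
Our first aim is to decide \eqref{conj1} for all values of the parameters. For real $m>0$ with $m\ne1$, define
\[
N_m(y):=\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\binom{mn-1}{n-1}y^n,\qquad|y|\le\rho_m:=\frac{|m-1|^{m-1}}{m^m}.
\]
For $\alpha=2b>1$ and $0<a<\rho_\alpha$, put
\[
\Delta_b(a):=\frac{\pi^2(\alpha+2)-3\log^2a}{6(\alpha-1)}+N_\alpha(a)+\re N_\beta\big(e^{\pi\ri\beta}a^{\beta-1}\big).
\]

\begin{theorem}\label{main1}
Let $b>1/2$ and $c\in\br$. The function $\Delta_b$ has exactly one zero $a_*(b)$ in $(0,\rho_{2b})$.
\begin{enumerate}[\rm(i)]
\item If $a>a_*(b)$, then \eqref{conj1} holds, with $K>0$ independent of $c$.
\item If $0<a\le a_*(b)$, then \eqref{conj1} is false; indeed $M_1\tilde f_1/f_1$ has no finite nonzero limit. If $0<a<a_*(b)$, then $\tilde f_1$ changes sign infinitely often as $t\to0^+$.
\end{enumerate}
\end{theorem}

The threshold admits simple bounds, which give the optimal range independent of $b$.

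\begin{corollary}\label{cor1}
For every $b>1/2$, we have
\[
e^{-\pi\sqrt{(4b+1)/3}}<a_*(b)<e^{-\pi}.
\]
In particular, given $a>0$ and $c\in\br$, formula \eqref{conj1} holds for all $b>1/2$ if and only if $a\ge e^{-\pi}$.
\end{corollary}

For example, $(a,b)=(1/100,1)$ is a counterexample to \eqref{conj1} for every $c$. The number $a_*(1)$ solves $\log^2a=4\pi^2/3+4N_2(a)$, and numerically $a_*(1)\approx0.0262$.

\subsection{Bilateral series and optimal error terms}
Our second aim is to extend \eqref{zhou} to the largest possible set of complex $x$. Let
\[
R:=\alpha^{1/\alpha}\beta^{1/\beta},\qquad x_*:=a_*(\alpha/2)^{-1/\alpha}.
\]
Note that $\rho_\gamma=R$, $\rho_\alpha=R^{-\alpha}$ and $\rho_\beta=R^{-\beta}$, so that $x_*>R$. For $|x|>R$, put
\begin{align*}
U_0(x)&:=\re\Big(-\frac{\pi^2}6-\frac\alpha2\log^2x+N_\alpha(x^{-\alpha})\Big),\\
U_1(x)&:=\re\Big(\frac{\pi^2}6+\frac\beta2\log^2(-x)-N_\beta\big((-x)^{-\beta}\big)\Big).
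\end{align*}
We shall see that the exponential growth rate of $H_\alpha(x;q)$ is
\[
U(x):=\begin{cases}
\re N_\gamma(-x),&|x|\le R,\\
U_1(x),&|x|>R,\ |\arg x|\ge\pi/\alpha,\\
\max(U_0(x),U_1(x)),&|x|>R,\ |\arg x|<\pi/\alpha.
\end{cases}
\]
Finally, let
\[
\kappa_\alpha(x):=\frac{2\pi^2}\alpha+U(x)-\max\big(U(\omega x),U(\omega^{-1}x)\big).
\]

\begin{theorem}\label{main2}
Let $\alpha>1$ and $x\in\bc$.
\begin{enumerate}[\rm(i)]
\item If $x\notin[x_*,\infty)$, then $\kappa_\alpha(x)>0$ and, uniformly for $z>0$,
\[
S_\alpha(x,z;q)=H_\alpha(x;q)\Big(1+O\big(t^{-1/6}e^{-\kappa_\alpha(x)/t}\big)\Big).
\]
The factor $t^{-1/6}$ can be omitted when $|x|\neq R$. In this uniform estimate, $\kappa_\alpha(x)$ cannot be replaced by a larger number.
\item If $x\in[x_*,\infty)$, then there is no $z>0$ for which $S_\alpha(x,z;q)\sim H_\alpha(x;q)$.
\end{enumerate}
\end{theorem}

The same analysis identifies the best constant $K$ in each of McIntosh's formulas.

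\begin{theorem}\label{main3}
For $b>1/2$ and $a>a_*(b)$, let $K_1:=\kappa_{2b}(a^{-1/(2b)})$. For $b>0$ and $a>1/2$, take $\alpha=1+2b$ and let
\[
K_2:=\min\Big(\kappa_\alpha(-a^{1/\alpha}),\ 2\pi^2,\ U(-a^{1/\alpha})+\frac{\log^2a}{2\alpha}-\frac{\pi^2}{12}\Big).
\]
Then, for $j=1,2$ and every $c\in\br$, we have $K_j>0$ and
\[
\limsup_{t\to0^+}\ t\log\left|\frac{f_j}{M_j\tilde f_j}-1\right|\le-K_j.
\]
Equality holds for all $c$ outside a discrete subset of $\br$.
\end{theorem}

The proofs rest on an asymptotic formula for $H_\alpha(x;q)$ at every complex $x$. We obtain it by writing the series as a contour integral and applying the saddle point method. This approach to $q$-series was used by Prellberg \cite{P}, by Haug and Prellberg \cite{HP}, and by Folsom, Males, Rolen and Storzer \cite{FMRS}. For Ramanujan's entire function, which corresponds to $\gamma=2$, see \cite{HP,LW,Li}. The case $\gamma=1/2$, $|x|<\sqrt2$ is treated in \cite[Section 19.4]{N}. In our range $0<\gamma<1$, up to three saddle points contribute, and the threshold $x_*$ is the point at which a conjugate pair overtakes the real one. We do not consider the multi-parameter series of \cite[Theorem 1.2]{Z}.

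Section \ref{sec2} contains the asymptotic analysis of $H_\alpha$. In Section \ref{sec3} we locate the threshold, compare the terms in Theorem \ref{thmB}, and prove Theorems \ref{main1} and \ref{main2}. Corollary \ref{cor1} and Theorem \ref{main3} are deduced in Section \ref{sec4}.

\section{Asymptotic analysis of the companion series}\label{sec2}
We fix $\alpha>1$ and abbreviate $H(x)=H_\alpha(x;q)$, $S(x,z)=S_\alpha(x,z;q)$ and $\kappa=\kappa_\alpha$. We write $v=\sigma+\ri\tau$, $\xi=s+\ri\theta$ and $\eta=\xi-\pi\ri$.

\subsection{Saddle points}
On $\mathcal D:=\{v:e^{-v}\notin[1,\infty)\}$, define
\[
\phi(v):=\gamma v+\log(1-e^{-v}),\qquad
\Phi_\xi(v):=\frac{\pi^2}6-\li_2(e^{-v})-\frac\gamma2v^2+\xi v.
\]
Then $\Phi_\xi'=\xi-\phi$ and $\phi'(v)=\gamma+1/(e^v-1)$. The function $\re\Phi_\xi$ extends continuously to $\bc$, and $h:=\re\phi$ extends smoothly to $\bc\setminus2\pi\ri\bz$. On the negative real axis we use boundary values from above. For $\sigma<0$ and $0\le\tau<2\pi$, the inversion formula for $\li_2$ gives
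\begin{equation}\label{left}
\phi(v)=\pi\ri-\frac v\alpha+\log(1-e^v),\qquad
\Phi_\xi(v)=-\frac{\pi^2}6+\li_2(e^v)+\frac{v^2}{2\alpha}+\eta v.
\end{equation}
On the line $\tau=\pi$ we have $\im\phi=\pi\gamma$, and $h$ is strictly convex, with minimum $\log R$ at $\hat\sigma:=\log(\beta-1)$. Put $\hat v:=\hat\sigma+\pi\ri$ and $\hat\xi:=\phi(\hat v)=\log R+\pi\ri\gamma$. The zeros of $\phi'$ are the points of $\hat v+2\pi\ri\bz$, and they are simple. Note also that
\begin{equation}\label{hmax}
h(\sigma+\ri\tau)\le h(\sigma+\pi\ri).
\end{equation}

\begin{lemma}\label{lem1}
Let $0\le\theta\le\pi$ and $\xi\notin\hat\xi+(0,\infty)$. Then $\phi(v)=\xi$ has exactly one solution $v_0(\xi)$ with $0\le\tau\le\pi$. It is continuous in $\xi$, and holomorphic at interior points. It is positive for $\theta=0$, negative for $\theta=\pi$, and equal to $\hat v$ for $\xi=\hat\xi$; otherwise $0<\im v_0<\pi$. Moreover, $\im\phi'<0$ and $0<\im\phi<\pi$ in the strip $0<\tau<\pi$.
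\end{lemma}

\begin{proof}
Let $\Sigma$ be the strip $0<\tau<\pi$, and let $G$ be the strip $0<\theta<\pi$ slit along $\hat\xi+[0,\infty)$. On $\Sigma$ we have $\im e^v>0$, so $\im\phi'<0$. Integration along segments shows that $\phi$ is injective on $\Sigma$. Next, $\phi$ maps $(0,\infty)$ and $(-\infty,0)$ bijectively onto $\br$ and $\br+\pi\ri$. It maps the line $\tau=\pi$ onto the slit, and only $\hat v$ goes to the tip.

Since $\phi$ is open and injective on $\Sigma$, no point of $\Sigma$ has the same image as a boundary point. Thus the connected open set $\phi(\Sigma)$ misses $\partial G$. It meets $G$ (take $v=\ri\varepsilon$), and so lies in $G$. It is closed in $G$, because $\phi(v)\to\infty$ as $v\to0$ or $v\to\infty$ in $\overline\Sigma$. Hence $\phi(\Sigma)=G$. The same behavior at $0$ and $\infty$, together with uniqueness, gives the continuity of $v_0$.
\end{proof}

\begin{lemma}\label{lem2}
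Let $s>\log R$.
\begin{enumerate}[\rm(i)]
\item For each $\tau\in\br$, the equation $h(\sigma+\ri\tau)=s$ has exactly two roots $\sigma_-(\tau)<\hat\sigma<\sigma_+(\tau)$. They are smooth, even and $2\pi$-periodic, and $\sigma_-(0)<0<\sigma_+(0)$. We have $h<s$ between the roots, $h>s$ outside them, and $\pm\re\phi'>0$ on the curves $\mathcal C_\pm:\tau\mapsto\sigma_\pm(\tau)+\ri\tau$.
\item For each $\theta\in\br$, there is exactly one point $v_1(\xi)\in\mathcal C_+$ with $\phi(v_1)=\xi$, and $v_1$ is holomorphic for $s>\log R$. The function $\theta\mapsto\im v_1$ is odd and strictly increasing, and it equals $\beta\theta$ when $\theta\in\pi\gamma\bz$. In particular, $|\im v_1-\beta\theta|<\pi$.
\item Along $\mathcal C_-$, the function $\im\phi$ is strictly decreasing for $0\le\tau<2\pi$. It equals $\pi$ at $\tau=0$ and $\pi\gamma$ at $\tau=\pi$. In particular, $v_0(\xi)\in\mathcal C_-$ for $\pi\gamma<\theta\le\pi$.
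\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[
e^{2h}-e^{2s}=e^{(2\gamma-2)\sigma}-2\cos\tau\,e^{(2\gamma-1)\sigma}-e^{2s}+e^{2\gamma\sigma}
\]
as an exponential sum in $\sigma$. The terms with the smallest and largest exponents have positive coefficients, so there are at most two changes of sign. By Descartes' rule \cite[Part V, Problem 77]{PS}, the sum has at most two real zeros, counted with multiplicity. It is positive for large $|\sigma|$, negative at $\hat\sigma$ by \eqref{hmax}, and negative at $v=0$. This and the implicit function theorem prove (i).

Write $\phi=s+\ri k(\tau)$ along $\mathcal C_\pm\cap\mathcal D$. Differentiation gives $\sigma_\pm'+\ri=\ri k'/\phi'$, whence $k'\re(1/\phi')=1$ and $\pm k'>0$. The curve $\mathcal C_+$ lies in $\mathcal D$, and on it $k$ is odd, with $k(\tau)=\gamma\tau$ for $\tau\in\pi\bz$. This gives (ii). Part (iii) follows from $k'<0$ and \eqref{left}.
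\end{proof}

The \emph{critical value} and the \emph{amplitude} of a saddle point $v$ are
\[
V(v):=\Phi_{\phi(v)}(v),\qquad A(v):=\big(\gamma+(1-\gamma)e^{-v}\big)^{-1/2}.
\]
We put $V_j(\xi):=V(v_j(\xi))$, so that $V_j'=v_j$. By \eqref{left}, $V$ is real on the negative real axis.

\begin{lemma}\label{lem3}
We have
\begin{align*}
V_0(\xi)&=N_\gamma(e^\xi)&&(s\le\log R,\ 0\le\theta\le\pi),\\
V_0(\xi)&=-\frac{\pi^2}6-\frac\alpha2\eta^2+N_\alpha(e^{-\alpha\eta})&&(s>\log R,\ \pi\gamma<\theta\le\pi),\\
V_1(\xi)&=\frac{\pi^2}6+\frac\beta2\xi^2-N_\beta(e^{-\beta\xi})&&(s>\log R,\ \theta\in\br).
\end{align*}
\end{lemma}

\begin{proof}
By Stirling's formula, the $n$th coefficient of $N_m$ is $O(n^{-5/2}\rho_m^{-n})$, so $N_m$ is continuous on $|y|\le\rho_m$. By Lagrange inversion, the small solution of $1-e^{-\nu}=ye^{-m\nu}$ is $\nu_m(y):=yN_m'(y)$.

As $s\to-\infty$ we have $v_0\to0$, so $v_0=\nu_\gamma(e^\xi)$. As $s\to+\infty$, \eqref{hmax} shows that $\sigma_\pm\to\pm\infty$. Taking $\nu=-\log(1-e^{v_0})$ in the second case and $\nu=-\log(1-e^{-v_1})$ in the third, we find
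\[
v_0=-\alpha\eta-\alpha\nu_\alpha(e^{-\alpha\eta}),\qquad v_1=\beta\xi+\beta\nu_\beta(e^{-\beta\xi}).
\]
By analytic continuation, the two sides of each asserted identity have the same derivative. Their difference tends to $0$ in the limit just considered, by the definition of $\Phi_\xi$ and by \eqref{left}.
\end{proof}

The next lemma prevents two saddle points of equal height from cancelling.

\begin{lemma}\label{lem4}
If $s>\log R$ and $\pi\gamma<\theta\le\pi$, then $|A(v_0(\xi))|<|A(v_1(\xi))|$.
\end{lemma}

\begin{proof}
Put $p:=1-e^{\hat v-v}$ and $\zeta:=\phi(v)-\hat\xi$. Then $A(v)=(\gamma p)^{-1/2}$ and
\begin{equation}\label{pz}
|1-\gamma p|=e^{\re\zeta}|1-p|^\gamma,\qquad\frac{d\zeta}{dp}=\frac{\gamma(1-\gamma)p}{(1-p)(1-\gamma p)}.
\end{equation}
Let $p_j$ correspond to $v_j$. Lemma \ref{lem2} gives $|1-p_1|<1<|1-p_0|$, and we must show that $|p_1|<|p_0|$.

Suppose first that $\re p_0<0$. On the segment $(0,p_0]$, both factors of the denominator in \eqref{pz} exceed $1$ in modulus. Hence $2|\zeta|<\gamma(1-\gamma)|p_0|^2$. At $p_1$ both factors are less than $1$ in modulus, so $\gamma(1-\gamma)|d(p_1^2)/d\zeta|<2$ throughout the half-plane $\re\zeta>0$. Also $p_1\to0$ as $\zeta\to0$ through positive values. Hence $\gamma(1-\gamma)|p_1|^2\le2|\zeta|$, which settles this case.

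Now suppose that $\re p_0\ge0$. The identity $|1-\gamma p|^2=\gamma|1-p|^2+(1-\gamma)(1-\gamma|p|^2)$ and \eqref{pz} give
\[
\gamma(1-\gamma)|p_j|^2<\psi(|1-p_j|^2),\qquad\text{where }\psi(y):=1-\gamma+\gamma y-y^\gamma.
\]
Since $\psi<1-\gamma$ on $(0,1)$, we have $\gamma|p_1|^2<1$. Let $r=|p_0|^2$. Then $1<|1-p_0|^2\le1+r$, and $\psi$ increases on $[1,\infty)$. Therefore
\[
\gamma(1-\gamma)r<\psi(1+r)\le\min\Big(\tfrac12\gamma(1-\gamma)r^2,\ \gamma r-\gamma\log(1+r)\Big).
\]
The first bound gives $r>2$. The second then gives $\gamma r>\log3>1>\gamma|p_1|^2$.
\end{proof}

For $-x=e^\xi$ with $0\le\theta\le\pi$, define the set of contributing saddle points by
\[
\cv(x):=\begin{cases}
\{v_0\},&s\le\log R,\\
\{v_1\},&s>\log R,\ 0\le\theta\le\pi\gamma,\\
\{v_0,v_1\},&s>\log R,\ \pi\gamma<\theta<\pi,\\
\{v_0,v_1,\overline{v_1}\},&s>\log R,\ \theta=\pi,
\end{cases}
\]
where $v_j=v_j(\xi)$. For the remaining $x\ne0$, let $\cv(x)$ consist of the conjugates of the points of $\cv(\bar x)$. Lemma \ref{lem3} says that
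\[
U(x)=\max_{v\in\cv(x)}\re V(v).
\]
We call $v\in\cv(x)$ \emph{dominant} if it attains this maximum.

\begin{theorem}\label{asym}
Let $x\in\bc\setminus\{0\}$ and $\lambda\in\br$. If $x\ne Re^{\pm\pi\ri/\alpha}$, then
\[
H(xq^\lambda)=\sum_{v\in\cv(x)}\big(A(v)+o(1)\big)e^{-\lambda v+V(v)/t}.
\]
At the two excluded points the same formula holds with $A(v)+o(1)$ replaced by $(C+o(1))t^{-1/6}$, where $C\ne0$ does not depend on $\lambda$.
\end{theorem}

\subsection{An integral representation}
Let $-x=e^\xi$ with $0<\theta\le\pi$, and put
\[
J(v):=\frac{(qe^{-v})_\infty}{1-e^{2\pi\ri v/t}}\exp\left(\frac{\pi^2/6+\xi v-\gamma v^2/2}{t}-\lambda v\right).
\]
The only poles of $J$ are $0,t,2t,\dots$. Call a piecewise smooth path $\Gamma$ \emph{admissible} if it does not depend on $t$, avoids $[0,\infty)$, comes from $\sigma=+\infty$ along a horizontal ray in the lower half-plane, and returns to $\sigma=+\infty$ along a horizontal ray in the upper half-plane. Close such a path on the line $\sigma=(n+\frac12)t$ and let $n\to\infty$. The residue theorem and \eqref{eta} give
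\begin{equation}\label{int}
H(xq^\lambda)=\frac{e^{-\pi^2/(6t)}}{t(q)_\infty}\int_\Gamma J(v)\,dv=\frac{1+o(1)}{\sqrt{2\pi t}}\int_\Gamma J(v)\,dv.
\end{equation}
The size of $J$ is governed by the continuous function $W$ on $\bc$ defined by
\begin{equation}\label{W}
W(v):=\re\Phi_{s+\ri\theta}(v),\qquad W(\bar v):=\re\Phi_{s+\ri(2\pi-\theta)}(v)\qquad(\tau\ge0).
\end{equation}

\begin{lemma}\label{lem5}
Uniformly near any point of $\mathcal D$ with $\tau>0$, we have
\begin{equation}\label{local}
J(v)=(1-e^{-v})^{-1/2}e^{-\lambda v+\Phi_\xi(v)/t}(1+O(t)).
\end{equation}
The same holds near any negative real point, with the right-hand side continued analytically from above. The part of an admissible path on which $W\le W_0$ contributes $O(t^{-B}e^{W_0/t})$ to \eqref{int}, for some constant $B$.
\end{lemma}

\begin{proof}
The trapezoidal rule gives, locally uniformly in $\mathcal D$,
\begin{equation}\label{trap}
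(qe^{-v})_\infty=(1-e^{-v})^{-1/2}e^{-\li_2(e^{-v})/t}(1+O(t)).
\end{equation}
This proves the first statement. Jacobi's imaginary transformation, in product form, reads
\[
(qe^{-v})_\infty(e^v)_\infty=-2\sin\Big(\frac{\pi v}t\Big)e^{\frac{v^2}{2t}+\frac v2-\frac{\pi^2}{3t}+\frac t{12}}\prod_{n\ge1}\prod_\pm\big(1-e^{(\pm2\pi\ri v-4\pi^2n)/t}\big).
\]
Combine this with \eqref{trap} at $-v$. Locally uniformly for $\sigma<0$ and $|\tau|<2\pi$, we obtain
\[
J(v)=\frac{-\ri e^{v/2-\lambda v}}{(1-e^v)^{1/2}}\exp\left(\frac1t\Big(-\frac{\pi^2}6+\li_2(e^v)+\frac{v^2}{2\alpha}+\eta v\Big)\right)(1+O(t)).
\]
By \eqref{left}, this is the second statement, and the real part of the continued phase is $W$ on both sides of the axis.

For the last statement, let $\sigma$ be bounded below and put $F(y):=\log\max(|1-e^{-v-y}|,t)$ for $y\ge0$. This function has at most two intervals of monotonicity, so its total variation is $O(\log(1/t))$. Since $|1-e^{-v-y}|\ge|1-e^{-\sigma-y}|$, the truncation at $t$ changes its integral by $O(t)$. Hence, uniformly in $v$,
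\[
\log|(qe^{-v})_\infty|\le\sum_{j\ge1}F(jt)\le-\frac{\re\li_2(e^{-v})}t+O(\log(1/t)).
\]
Using this away from the real axis and \eqref{local} near it, we get $|J(v)|\ll t^{-B}e^{-\lambda\sigma+W(v)/t}$ along any admissible path. As $W\sim-\gamma\sigma^2/2$ on the two rays, the assertion follows.
\end{proof}

We use the saddle point method in the following form (cf.\ \cite[Chapter 4]{O}). Suppose that, on a subarc $\Gamma'$ of an admissible path, $W$ attains its maximum only at an interior point $v$. Suppose also that \eqref{local} holds near $v$, that $\phi(v)=\xi$, and that $\phi'(v)\ne0$. Near $v$, the set $\{W<W(v)\}$ consists of two valleys, tangent to opposite sectors of opening $\pi/2$. If the two halves of $\Gamma'$ meet at an angle greater than $\pi/2$, they lie in different valleys. Then $\Gamma'$ can be deformed near $v$ into the path of steepest descent, and
\begin{equation}\label{saddle}
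\frac1{\sqrt{2\pi t}}\int_{\Gamma'}J\sim\phi'(v)^{-1/2}(1-e^{-v})^{-1/2}e^{-\lambda v+V(v)/t}.
\end{equation}
Here $\phi'(v)^{-1/2}$ is the root that makes an angle of at most $\pi/4$ with the outgoing direction.

\subsection{Proof of Theorem \ref{asym}}
By conjugation, we may take $-x=e^\xi$ with $0\le\theta\le\pi$. For $\theta=0$, the assertion is Theorem \ref{thmA} for $f_1(e^s,\gamma/2,\lambda;q)$, in view of the identity $\li_2(w)+\li_2(1-w)+\log w\log(1-w)=\pi^2/6$. Assume from now on that $\theta>0$.

\medskip
\emph{Case 1: $s\le\log R$.} Draw the segment through $v_0$ with direction $e^{\pi\ri/4}$, from a point $\sigma_1\in\br$ to the line $\tau=\pi$. In its interior, the second derivative of $W$ with respect to arc length is $\im\phi'<0$. So $W$ decreases strictly as we move away from $v_0$ on this segment. On the lines $\tau=\pm\pi$ we have $\partial W/\partial\sigma=s-h\le0$, with equality at one point at most. Moreover, by Lemma \ref{lem1},
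\[
\frac{\partial}{\partial\tau}W(\sigma-\ri\tau)=\im\phi(\sigma+\ri\tau)-(2\pi-\theta)<0\qquad(0<\tau<\pi).
\]
If $\sigma_1<0$, let $\Gamma$ be the polygonal path through
\[
+\infty-\pi\ri,\quad\sigma_1-\pi\ri,\quad\sigma_1,\quad\sigma_1+\pi+\pi\ri,\quad+\infty+\pi\ri.
\]
It is admissible, and $W$ attains its maximum on it only at $v_0$.

If $\sigma_1\ge0$, replace the vertex $\sigma_1-\pi\ri$ by the two vertices $-\pi\ri$ and $0$. When $\sigma_1>0$, integration of $\im\phi'<0$ from $\sigma_1$ to $v_0$ gives $\im\big(e^{-\pi\ri/4}(\xi-\phi(\sigma_1))\big)<0$, that is, $s-\phi(\sigma_1)>\theta>0$. As $\phi$ increases on $(0,\infty)$, it follows that $W$ increases on $[0,\sigma_1]$. Thus, for $\sigma_1\geq0$, we have $W\le W(\sigma_1)<W(v_0)$ on $[0,\sigma_1]$. By continuity, we can push the path slightly above this interval and to the left of $0$. The result is admissible, and $v_0$ is still the only maximum point.

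In either situation, the angle of $\Gamma$ at $v_0$ is $\pi$ or $3\pi/4$. Hence \eqref{saddle} applies unless $v_0=\hat v$. At $\hat v$, the function $\Phi_\xi-V(\hat v)$ has a triple zero. There are then three valleys of opening $\pi/3$, and $\Gamma$ passes from one to another. The local integral is a nonzero constant times $t^{1/3}e^{-\lambda\hat v+V(\hat v)/t}(1+o(1))$, which gives the last assertion of the theorem.

\medskip
\emph{Case 2: $s>\log R$.} For $\vartheta>0$, put $\tau_1:=\im v_1(s+\ri\vartheta)>0$. Let $\Gamma_\vartheta$ be the path that follows $\mathcal C_-$ from height $0$ to height $\tau_1$, and then runs horizontally to the right. On the horizontal ray, the derivative of $\re\Phi_{s+\ri\vartheta}$ is $s-h$. By Lemma \ref{lem2}(i), the maximum on the ray is therefore attained only at $v_1(s+\ri\vartheta)$. Its value is
\begin{equation}\label{P}
P(\vartheta):=\re V_1(s+\ri\vartheta),\qquad\text{and}\qquad P'(\vartheta)=-\im v_1(s+\ri\vartheta).
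\end{equation}
On the curved part, put $g(\tau):=\re\Phi_{s+\ri\vartheta}(\sigma_-(\tau)+\ri\tau)$. Then $g'=\im\phi-\vartheta$ on $(0,2\pi)$. For $0\le\tau\le\tau_1-2\pi$, the periodicity of $\sigma_-$ and the bound $\tau_1<\beta\vartheta+\pi$ give
\[
g(\tau+2\pi)-g(\tau)=2\pi\big(\gamma(\tau+\pi)-\vartheta\big)<0.
\]
By Lemma \ref{lem2}(ii) and (iii), $g$ therefore has a unique maximum point on $[0,\tau_1]$. This point is $\tau_1$ if $\vartheta\le\pi\gamma$, it is $\im v_0(s+\ri\vartheta)<\tau_1$ if $\pi\gamma<\vartheta\le\pi$, and it is $0$ if $\vartheta\ge\pi$.

Let $\Gamma$ be the mirror image of $\Gamma_{2\pi-\theta}$, traversed backwards, followed by $\Gamma_\theta$. This path is admissible, and by \eqref{W} the discussion above describes $W$ on both halves. If $\theta<\pi$, then $P(2\pi-\theta)<P(\theta)$, so the lower ray is negligible compared with $e^{V_1(\xi)/t}$. If $\theta\le\pi\gamma$, then $v_1$ is the only maximum point on all of $\Gamma$, and \eqref{saddle} applies there. If $\theta>\pi\gamma$, we apply \eqref{saddle} separately to the whole curved part at $v_0$ and to the upper ray at $v_1$. If $\theta=\pi$, then $J(\bar v)=-\overline{J(v)}$, so the two rays make conjugate contributions.

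\medskip
It remains to identify the constant in \eqref{saddle}. Since $\phi'(v)(1-e^{-v})=\gamma+(1-\gamma)e^{-v}$, it is $\pm A(v)$. At $v_1$ the outgoing direction is $1$, and both $\phi'$ and $\gamma+(1-\gamma)e^{-v}$ have positive real part. So the sign is $+$.

At $v_0\neq\hat v$, choose $\arg\phi'\in[-\pi,0]$ and note that $\arg(1-e^{-v})\in[0,\pi]$. The outgoing direction is that of $e^{\pi\ri/4}$ in Case 1 and that of $-\ri/\phi'$ in Case 2. It lies in the closed first quadrant, so our choice of argument gives the correct root $\phi'^{-1/2}$. The sum of the two arguments lies in $[-\pi,\pi]$. It is not $\pm\pi$, because $e^{-v_0}$ is not a negative number. The sign is again $+$, and the proof is complete.\qed

\section{The proof of the main theorems}\label{sec3}
\subsection{The threshold}
For $s>\log R$, put
\[
I(s):=\int_{\sigma_-(\pi)}^{\sigma_+(\pi)}\big(s-h(\sigma+\pi\ri)\big)\,d\sigma>0.
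\]
As $\theta$ decreases to $\pi\gamma$, the points $v_0$ and $v_1$ tend to $\sigma_-(\pi)+\pi\ri$ and $\sigma_+(\pi)+\pi\ri$. Integrating $\Phi'_\xi$ between these limits, we get
\begin{equation}\label{jump}
\lim_{\theta\downarrow\pi\gamma}(V_0-V_1)(s+\ri\theta)=-I(s).
\end{equation}

\begin{lemma}\label{lem6}
Let $D(s):=(V_0-V_1)(s+\pi\ri)$ for $s>\log R$. Then $\re D$ is strictly decreasing and has exactly one zero, and $\im D<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem2}, $\re D'=\re(v_0-v_1)<0$. By Lemma \ref{lem3}, $\re D(s)\to-\infty$ as $s\to\infty$. From \eqref{jump} we have
\[
D(s)=-I(s)+\ri\int_{\pi\gamma}^\pi(v_0-v_1)(s+\ri\theta)\,d\theta.
\]
Taking imaginary parts gives $\im D<0$. Finally, $\im v_1\geq\pi$ in this integral, and $I(s)\to0$ as $s\downarrow\log R$. Hence, by Lemma \ref{lem1},
\[
\lim_{s\downarrow\log R}\re D(s)\ge\int_{\pi\gamma}^\pi\big(\pi-\im v_0(\log R+\ri\theta)\big)\,d\theta>0.\qedhere
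\]
\end{proof}

Lemma \ref{lem3} and the relation $\alpha+\beta=\alpha\beta$ show that $\re D(s)=\Delta_{\alpha/2}(e^{-\alpha s})$. Thus $a_*(b)$ exists and is unique, and the zero of $\re D$ is $\log x_*$.

\begin{proposition}\label{size}
Let $\lambda\in\br$.
\begin{enumerate}[\rm(i)]
\item If $x<x_*$ is real and nonzero, then $\cv(x)$ has a single dominant point $u$. It is real, and $H(xq^\lambda)\sim A(u)e^{-\lambda u+U(x)/t}$.
\item If $x\ge x_*$, then there are real constants $B_0,B_1,\Omega,\varphi$ with $B_1,\Omega>0$ such that
\[
H(xq^\lambda)e^{-U(x)/t}=B_0+B_1\cos(\Omega/t+\varphi)+o(1).
\]
Moreover, $B_0=0$ if $x>x_*$.
\item If $x\in\bc\setminus[x_*,\infty)$, then $|H(x)|\gg e^{U(x)/t}$.
\end{enumerate}
In particular, $\limsup t\log|H(x)|=U(x)$ for every $x\in\bc$.
\end{proposition}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{asym} and Lemma \ref{lem6}, with $\Omega=-\im D(\log x)$. Part (iii) is trivial for $x=0$, and follows from Theorem \ref{asym} when there is one dominant point. Otherwise $x$ is not real and there are exactly two. Their amplitudes have different moduli, by Lemma \ref{lem4}.
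\end{proof}

\subsection{Comparison of the terms in Theorem \ref{thmB}}
The following inequality takes the place of the trivial bound used in \cite{Z}.

\begin{lemma}\label{key}
For every $x\in\bc$ and either choice of sign, we have
\[
U(\omega^{\pm1}x)\le U(x)+2\pi^2/\alpha,
\]
with equality if and only if $x\in[x_*,\infty)$. In the case of equality, $\cv(\omega^{\pm1}x)$ has a single dominant point, and this point lies on $\mathcal C_+$.
\end{lemma}

\begin{proof}
We may assume that $x\ne0$. Since $U(\bar x)=U(x)$, it is enough to treat $\omega x$. Fix $s=\log|x|$ and put $d:=2\pi/\alpha=2\pi-2\pi\gamma$. The function $Y(\theta):=U(-e^{s+\ri\theta})$ is even and $2\pi$-periodic, and we must compare $Y(\theta+d)-Y(\theta)$ with $\pi d$.

If $s\le\log R$, then $Y'=-\im v_0$ on $(0,\pi)$. So $|Y'|<\pi$ apart from isolated points, and the inequality is strict.

Let $s>\log R$. By Lemma \ref{lem2}(ii), the function $P$ given by \eqref{P} is even and strictly concave on $\br$. Let $\tilde P$ be the $2\pi$-periodic function that agrees with $P$ on $[-\pi,\pi]$. Let $Q$ be the even $2\pi$-periodic function with
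\[
Q(\theta):=\begin{cases}P(\theta)-I(s),&0\le\theta\le\pi\gamma,\\ \re V_0(s+\ri\theta),&\pi\gamma<\theta\le\pi.\end{cases}
\]
Then $Y=\max(\tilde P,Q)$. By \eqref{jump}, $Q$ is continuous. By Lemmas \ref{lem1} and \ref{lem2}, $|Q'|<\pi$ apart from isolated points. Hence
\begin{equation}\label{Q}
Q(\theta+d)<Q(\theta)+\pi d\le Y(\theta)+\pi d.
\end{equation}
The difference $\tilde P(\theta+d)-\tilde P(\theta)$ equals $P(\theta+d)-P(\theta)$ on $[-\pi,\pi-d]$, and $P(\theta-2\pi\gamma)-P(\theta)$ on $[\pi-d,\pi]$. By concavity, it decreases strictly on the first interval and increases strictly on the second. Its maximum is thus attained only at $\theta\equiv\pi\pmod{2\pi}$. Since $N_\beta(e^{-\beta\xi})$ has period $2\pi\ri\gamma$, Lemma \ref{lem3} shows that this maximum is
\[
P(\pi-2\pi\gamma)-P(\pi)=\frac\beta2\big(\pi^2-(\pi-2\pi\gamma)^2\big)=\pi d.
\]
Therefore $Y(\theta+d)\le Y(\theta)+\pi d$. Equality holds exactly when $\theta\equiv\pi$ and $P(\pi)\ge Q(\pi)$, which by Lemma \ref{lem6} means $x\ge x_*$. In that case $Q(\pi+d)<Y(\pi+d)$ by \eqref{Q}, and $\omega x$ is not a positive number. This gives the last assertion.
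\end{proof}

Applying the lemma at $x$ and at $\omega x$, we obtain
\begin{equation}\label{kappa}
0\le\kappa(x)\le4\pi^2/\alpha<4\pi^2,\qquad\text{and}\qquad\kappa(x)=0\iff x\in[x_*,\infty).
\end{equation}
By iteration, the lemma also gives, for $|n|\ge2$,
\[
U(\omega^nx)-\frac{2\pi^2n^2}\alpha\le U(x)-\kappa(x)-\frac{2\pi^2}{\alpha}(n^2-|n|).
\]
In Theorem \ref{thmB}, we estimate the terms with $2\le|n|\le n_0$ by this inequality and Theorem \ref{asym}. For $|n|>n_0$, where $n_0$ is fixed and large, we use $|H(\omega^nxq^\lambda)|\le H(-|x|q^\lambda)\ll e^{U(-|x|)/t}$. Thus, for all $x\in\bc$ and $\lambda\in\br$, and uniformly for $z>0$,
\begin{equation}\label{three}
S(xq^\lambda,z)-H(xq^\lambda)=-e^{-\frac{2\pi^2}{\alpha t}}\sum_\pm H(\omega^{\pm1}xq^\lambda)z^{\mp2\pi\ri/t}+o\big(e^{(U(x)-\kappa(x))/t}\big).
\end{equation}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

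\begin{proof}[Proof of Theorem \ref{main1}]
The statement about $\Delta_b$ was proved after Lemma \ref{lem6}. Take
\begin{equation}\label{par1}
\alpha=2b,\qquad x=a^{-1/\alpha},\qquad\lambda=\frac12-\frac c\alpha,\qquad z=x^{-1}q^{1-\lambda}.
\end{equation}
Then $\tilde f_1=H(xq^\lambda)$, $zxq^\lambda=q$ and $f_1=L_\alpha(q;q,z^\alpha)$. By \eqref{eta},
\begin{equation}\label{red1}
\frac{f_1}{M_1}=S(xq^\lambda,z)\big(1+O(e^{-4\pi^2/t})\big).
\end{equation}
If $a>a_*(b)$, then $0<x<x_*$. Divide \eqref{three} by $H(xq^\lambda)$, and use Theorem \ref{asym}, Proposition \ref{size}(i) and \eqref{kappa}. This gives \eqref{conj1} for every $K$ with $0<K<\kappa(x)$.

If $a\le a_*(b)$, then $x\ge x_*$. Theorem \ref{thmA} gives $f_1/M_1\sim Ce^{C'/t}$ with $C>0$ and $C'\in\br$. If $M_1\tilde f_1/f_1$ had a finite nonzero limit, then $\tilde f_1e^{-U(x)/t}$ would have a finite or infinite limit. This contradicts Proposition \ref{size}(ii). The same proposition gives the sign changes when $a<a_*(b)$.
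\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x\notin[x_*,\infty)$. Then $\kappa(x)>0$ by \eqref{kappa}. The stated estimate follows from \eqref{three} with $\lambda=0$, Theorem \ref{asym} and Proposition \ref{size}(iii). To see that the exponent is optimal, regard Theorem \ref{thmB} as a Fourier series in $(\log z)/t$. No Fourier coefficient exceeds the supremum norm, so
\[
\sup_{z>0}|S(x,z)-H(x)|\ge e^{-\frac{2\pi^2}{\alpha t}}|H(\omega^{\pm1}x)|.
\]
Now use $\limsup t\log|H(\omega^{\pm1}x)|=U(\omega^{\pm1}x)$ and $t\log|H(x)|\to U(x)$.

Let $x\ge x_*$ and fix $z>0$. Then $\kappa(x)=0$, and the two terms of the sum in \eqref{three} are conjugate. By Lemma \ref{key}, $\cv(\omega x)$ has a single dominant point $v$. It lies on $\mathcal C_+$, so $\re A(v)>0$. Hence, for some real $\Omega'$,
\[
\big(S(x,z)-H(x)\big)e^{-U(x)/t}=-2\re\big(A(v)e^{\ri\Omega'/t}\big)+o(1).
\]
Whether or not $\Omega'$ vanishes, this does not tend to $0$. Since $H(x)=O(e^{U(x)/t})$, part (ii) follows.
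\end{proof}

\section{Bounds for the threshold and optimal constants}\label{sec4}
\subsection{Proof of Corollary \ref{cor1}}
Let $m>1$. Comparing a sum with an integral, we find
\[
\log\binom{mn}n=\sum_{j=1}^n\log\Big(1+\frac{(m-1)n}j\Big)<n\int_0^1\log\Big(1+\frac{m-1}y\Big)\,dy=-n\log\rho_m.
\]
Since $\binom{mn-1}{n-1}=\frac1m\binom{mn}n$, it follows that $|N_m(y)|<\pi^2/(6m)$ for $|y|\le\rho_m$. As $1/\alpha+1/\beta=1$, the equation $\Delta_b(a_*)=0$ gives
\[
\big|3\log^2a_*-\pi^2(\alpha+2)\big|<\pi^2(\alpha-1).
\]
Thus $\pi^2<\log^2a_*<\pi^2(4b+1)/3$. Since $a_*<\rho_\alpha<1$, these are the asserted bounds. They show that $a_*(b)\to e^{-\pi}$ as $b\to1/2$. The last statement of the corollary now follows from Theorem \ref{main1}.\qed

\subsection{Proof of Theorem \ref{main3}}
In McIntosh's formulas $z$ is tied to $x$, so the terms in \eqref{three} might cancel. We first show that this is rare.

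\begin{lemma}\label{lem7}
Let $x<x_*$ be real and nonzero, let $k\in\bz$, and put $z=|x|^{-1}q^{k-\lambda}$. For all $\lambda$ outside a discrete subset of $\br$, the quantity
\[
\mathcal E(t):=e^{\kappa(x)/t}\left(\frac{S(xq^\lambda,z)}{H(xq^\lambda)}-1\right)
\]
tends neither to $0$ nor to $-1$.
\end{lemma}

\begin{proof}
Let $u$ be as in Proposition \ref{size}(i). Suppose first that $\omega x\ne Re^{\pm\pi\ri/\alpha}$. By \eqref{three} and Theorem \ref{asym}, $\mathcal E(t)=T+o(1)$, where
\begin{equation}\label{T}
T:=-2\re\sum_v\frac{A(v)}{A(u)}e^{-\lambda\mu_v+\ri\Omega_v/t}.
\end{equation}
Here $v$ runs over the dominant points of $\cv(\omega x)$, and
\[
\mu_v:=v+2\pi\ri-u,\qquad\Omega_v:=\im V(v)+2\pi\log|x|.
\]
Two distinct points $v,v'\in\cv(\omega x)$ have the same real part only if $v'=\bar v$, and then $\im(\mu_v+\mu_{v'})=4\pi$. So the non-real numbers among the $\mu_v$ and $\overline{\mu_v}$ are pairwise distinct.

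Suppose that some $\mu_v$ is real. Then $\im v=-2\pi$, so $|x|>R$ and $v\in\mathcal C_+$. This is impossible for $x>0$, since then $\arg(-\omega x)=\pi-2\pi\gamma\in(-\pi\gamma,\pi)$, which forces $\im v>-\pi$. For $x<0$ we have $u=\sigma_+(0)$, and so $v=u-2\pi\ri$. Then $\mu_v=0$, $A(v)=A(u)$ and $V(v)=V(u)-2\pi^2\gamma-2\pi\ri\log|x|$. Thus $\Omega_v=0$, and this point contributes the constant $-2$ to $T$.

It follows that neither $T$ nor $T+1$ vanishes identically in $\lambda$ and $t$. Each is a finite sum of exponentials $e^{\ri\Omega/t}$ with distinct real frequencies $\Omega$, whose coefficients are entire functions of $\lambda$, not all zero. Such a sum tends to $0$ only if all its coefficients vanish, and this happens only on a discrete set of $\lambda$.

If $\omega x=Re^{\pm\pi\ri/\alpha}$, then $\mathcal E(t)=t^{-1/6}(T+o(1))$, with a nonzero constant in place of $A(v)$. The same argument shows that $\mathcal E$ is unbounded for $\lambda$ outside a discrete set.
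\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $j=1$, use the parameters \eqref{par1}. The upper bound was obtained in the proof of Theorem \ref{main1}. Equality for $c$ outside a discrete set follows from \eqref{red1} and Lemma \ref{lem7}, because $\kappa(x)<4\pi^2$.

For $j=2$, take
\[
\alpha=1+2b,\qquad x=-a^{1/\alpha},\qquad\lambda=\frac{c-b}\alpha,\qquad z=|x|^{-1}q^{-\lambda}.
\]
Then $\tilde f_2=H(xq^\lambda)$ and $zxq^\lambda=-1$. Following \cite[Section 1.2]{Z}, we extend the sum defining $f_2$ to all $n\in\bz$. This gives
\[
L_\alpha(-1;q,z^\alpha)=f_2+\sum_{n\ge1}\frac{q^{bn^2-cn}}{a^n\prod_{j=0}^{n-1}(1+q^{-j})}=f_2+\frac1{2a-1}+o(1),
\]
by dominated convergence. Applying \eqref{eta} to $(-1)_\infty=2(q^2;q^2)_\infty/(q)_\infty$, we also have
\[
L_\alpha(-1;q,z^\alpha)=M_2\,S(xq^\lambda,z)\big(1+e^{-2\pi^2/t}+O(e^{-4\pi^2/t})\big).
\]
Let $\Lambda$ be the third number in the definition of $K_2$. By Proposition \ref{size}(i), $M_2\tilde f_2$ is asymptotic to a positive constant times $t^{-1/2}e^{\Lambda/t}$. The dominant point $u$ increases with $a$, and at $a=1/2$ we have $u=\log2$ and $\Lambda=0$. Since $d\Lambda/d\log a=(u+\log a)/\alpha$, it follows that $\Lambda>0$ for $a>1/2$. So $K_2>0$.

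By \eqref{three}, $S(xq^\lambda,z)/H(xq^\lambda)\to1$ and $\mathcal E(t)=O(t^{-1/6})$. Combining the formulas above, we obtain, with $C>0$,
\[
\frac{f_2}{M_2\tilde f_2}-1=\mathcal E(t)e^{-\kappa(x)/t}+(1+o(1))e^{-2\pi^2/t}-(C+o(1))t^{1/2}e^{-\Lambda/t}.
\]
This gives the upper bound. If $\Lambda<\min(\kappa(x),2\pi^2)$, equality is clear. Otherwise, the right-hand side multiplied by $e^{K_2/t}$ is $\mathcal E(t)+o(1)$, $\mathcal E(t)+1+o(1)$ or $1+o(1)$, according as $\kappa(x)$ is less than, equal to or greater than $2\pi^2$. By Lemma \ref{lem7}, it does not tend to $0$ when $c$ lies outside a discrete set.
\end{proof}

\begin{remark}
Exceptional values of $c$ do occur. For $a=b=1$ we have $K_1=\pi^2-2N_{1/2}(1)=4\pi^2/5$, and \eqref{T} is a nonzero multiple of $\cos\pi c$. It vanishes exactly for $c\in\frac12+\bz$. These are the values for which an identity of McIntosh \cite[p.~418, (10)]{M2} evaluates $f_1/\tilde f_1$ as an infinite product.
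\end{remark}

\end{document}
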